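\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Sharp reset bounds for prefix codes]{The sharp reset bound for semaphore codes and for prefix codes with two lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a synchronizing finite maximal prefix code whose longest word has length $k\geq 2$.
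It is an open problem whether $C$ always has a reset word of length at most $2(k-1)^2-1$.
Chadha recently proved this when the codewords have two consecutive lengths.
We prove it, over every finite alphabet, for all semaphore codes, which may have any number of codeword lengths, and for all codes with two arbitrary lengths.
The bound is attained in both classes for every $k$.
For a semaphore code containing the $m$-th power of a letter, we also obtain the bound $m+(m-1)(k+m)$.
The problem for unrestricted prefix codes is not settled here.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The study of synchronization of variable-length codes goes back to the 1950s; see Gilbert and Moore \cite{Gilbert-Moore}.
A reset word for a maximal prefix code is a word after which the decoder stands at a boundary between codewords, whatever it has read before.
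Such a word ends the effect of any earlier transmission error, and a code that has one is called synchronizing.
Almost all finite maximal binary prefix codes are synchronizing \cite{FJTZ}.
Estimating the length $s(C)$ of a shortest reset word for a code $C$ is the counterpart for codes of \v{C}ern\'y's problem for automata.

Upper bounds for $s(C)$ involving the number of codewords were given by Biskup and Plandowski \cite{Biskup-Plandowski} and by Berlinkov and Szyku{\l}a \cite{Berlinkov-Szykula}.
That number can be exponential in the height $k$ of $C$, that is, in the length of a longest codeword.
Nevertheless, Biskup and Plandowski conjectured for binary codes that
\begin{align}\label{eq:conjecture}
    s(C)\leq 2(k-1)^2-1 \tag{$*$}
\end{align}
whenever $C$ is synchronizing and $k\geq 2$.

Recently, Chadha \cite{Chadha} obtained a bound quadratic in $k$ for all synchronizing finite maximal prefix codes.
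The same paper establishes \eqref{eq:conjecture} for codes whose words have lengths $k-1$ and $k$, and for codes containing a sufficiently short power of a letter.
It asks in \cite[Section 8]{Chadha} whether \eqref{eq:conjecture} holds in general, over any alphabet.

We answer this question for two classes of codes, each of which properly contains the codes with two consecutive lengths.
The first is the classical class of semaphore codes, studied by Sch\"utzenberger \cite{Schutzenberger}; see also \cite[Section 3.5]{BPR}.
Here a codeword ends as soon as one of a prescribed set of patterns has been seen.
There is no restriction on the number of codeword lengths.

Fix a letter $a$ with $a^m\in C$, and consider two parsings that are $d$ letters apart inside a long run of $a$'s.
Our first main result, Theorem \ref{thm:step}, says that for a synchronizing semaphore code their distance can be increased while each of them reads just two codewords.
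To prove it, we take a shortest word that changes the distance $d$ and show that at most one boundary of the two parsings falls inside it.
The second main result, Theorem \ref{thm:semaphore}, deduces that
\[
    s(C)\leq m+(m-1)(k+m)
\]
and that \eqref{eq:conjecture} holds for all synchronizing semaphore codes.

If the codewords have two lengths $\ell<k$ that are not consecutive, one parsing may overtake another.
We order the parsings instead by the number of words of one of the two lengths that they have read.
This gives the third main result, Theorem \ref{thm:two}, which proves \eqref{eq:conjecture} for every pair of lengths.

Two ingredients are taken from earlier work.
Controlling all parsings through an extreme one, by means of their order along the input, is the method used by Chadha for consecutive lengths.
Averaging over the rotations induced by a letter is standard for circular automata; see Pin \cite{Pin} and Dubuc \cite{Dubuc}.
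We stress that our results do not give \eqref{eq:conjecture} in full generality.
They show that a counterexample would need at least three codeword lengths, together with a codeword lying strictly inside another.

Section \ref{sec:prelim} fixes the terminology and introduces the phase map of a word.
Section \ref{sec:chains} studies pairs of parsings for a semaphore code.
Section \ref{sec:semaphore} constructs short reset words for semaphore codes and shows that the bound is attained.
Section \ref{sec:two} treats codes with two lengths.

In what follows, $A$ is a finite alphabet with at least two letters, $A^*$ is the set of words over $A$, and $A^+$ is the set of non-empty words.
The length of a word $u$ is $|u|$.
Prefixes and factors may be empty.
For a letter $a$, we write $a^*$ for the set of its powers and $a^\omega$ for the right-infinite word $aaa\cdots$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
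\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Prefix codes and reset words}

We collect here the elementary facts on codes that we need.
Our general reference is \cite[Chapter 3]{BPR}.

A set $C\subseteq A^+$ is a \emph{prefix code} if none of its elements, called \emph{codewords}, is a proper prefix of another.
A finite prefix code is \emph{maximal} precisely when every right-infinite word has a prefix in $C$, and this prefix is then unique.
We write $C^n$ for the set of products of $n$ codewords and $C^*$ for the union of the $C^n$ with $n\geq 0$.
A word in $C^*$ has only one factorization into codewords.

\begin{definition}
Let $C$ be a finite maximal prefix code.
\begin{enumerate}
    \item The \emph{height} of $C$ is the greatest length of a codeword.
    \item A word $w$ is a \emph{reset word} for $C$ if $vw\in C^*$ for all $v\in A^*$.
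    \item The code $C$ is \emph{synchronizing} if it has a reset word. The least length of a reset word is then denoted by $s(C)$.
\end{enumerate}
\end{definition}

From now on, $C$ is a finite maximal prefix code of height $k\geq 2$.
We fix a letter $a$ and let $m$ be the unique integer with $a^m\in C$.
Thus $1\leq m\leq k$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
    \item If $a^iw\in C^*$ for all $i\geq 0$, then $a^{k-1}w$ is a reset word.
    \item If $C$ is synchronizing, then the codeword lengths have greatest common divisor $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any word $v$ can be written as $v'p$, where $v'\in C^*$ and $p$ is a proper prefix of a codeword.
If $p$ is non-empty, then $pa^{k-1}$ has a prefix in $C$, which is longer than $p$.
Hence $va^{k-1}\in C^*a^*$ in all cases, and (1) follows.
For (2), note that both $w$ and $aw$ lie in $C^*$ when $w$ is a reset word.
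\end{proof}

\subsection{Parsings and phase maps}

Let $\xi$ be a two-sided infinite word.
We number the gaps between its letters by $\Z$ and call them \emph{positions}.
For $i\leq j$, the factor between the positions $i$ and $j$ is denoted by $\xi[i,j]$.
The \emph{parsing map} $f\colon\Z\to\Z$ of $\xi$ sends $i$ to the unique $j>i$ with $\xi[i,j]\in C$.
The sequence $i,f(i),f^2(i),\ldots$ is the \emph{parsing from $i$}, and its terms are its \emph{cuts}.
Observe that $\xi[i,j]\in C^n$ if and only if $f^n(i)=j$.

For $u\in A^*$, we put
\[
    \ol{u}=\cdots aaa\,u\,aaa\cdots,\qquad\text{where }\ \ol{u}[0,|u|]=u.
\]
The parsing map $f$ of $\ol{u}$ satisfies $f(t)=t+m$ for $t\leq -m$ and for $t\geq |u|$.
For $t\leq 0$, the integer
\[
    \Phi_u(t):=f^n(t)-nm
\]
is therefore independent of $n$ when $n$ is large, and
\begin{align}\label{eq:periodic}
    \Phi_u(t+m)=\Phi_u(t)+m
\end{align}
for $t\leq -m$.
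We extend $\Phi_u$ to $\Z$ by requiring \eqref{eq:periodic} for all $t$, and call it the \emph{phase map} of $u$.

\begin{definition}
Let $0<d<m$.
A word $u$ is \emph{$d$-neutral} if $\Phi_u(t+d)=\Phi_u(t)+d$ for all $t\in\Z$.
\end{definition}

\begin{lemma}\label{lem:neutral}
Let $0<d<m$ and $u\in A^*$.
\begin{enumerate}
    \item The word $u$ is $d$-neutral if and only if it is $(m-d)$-neutral.
    \item If $u$ is not $d$-neutral, then $\Phi_u(t+d)-\Phi_u(t)>d$ for some $t\leq -2m$.
    \item The empty word is $d$-neutral, and a reset word is not.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) is immediate from \eqref{eq:periodic}.
By the same formula, the function $t\mapsto\Phi_u(t)-t$ has period $m$.
So $t\mapsto\Phi_u(t+d)-\Phi_u(t)$ has period $m$ and mean value $d$, which gives (2).
The phase map of the empty word is the identity.
If $u$ is a reset word, then every parsing of $\ol{u}$ from a position $t\leq 0$ has a cut at $|u|$.
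All values of $\Phi_u$ are then congruent modulo $m$, so no two of them differ by $d$.
\end{proof}

\subsection{Semaphore codes}

\begin{definition}[{cf.~\cite[Section 3.5]{BPR}}]
The code $C$ is a \emph{semaphore code} if $C\cap A^*CA^+=\varnothing$, that is, if a codeword can occur in a codeword only as a suffix.
\end{definition}

Such codes are obtained from a set $S\subseteq A^+$ of patterns as $A^*S\setminus A^*SA^+$.
If all codewords have length $k-1$ or $k$, then $C$ is a semaphore code, since a word of $A^+CA^+$ has length at least $k+1$.

\begin{lemma}\label{lem:semaphore}
Suppose that $C$ is a semaphore code.
\begin{enumerate}
    \item Every parsing map is non-decreasing.
    \item If $h$ is a factor of a codeword, then every right-infinite word has a unique prefix $g$ such that $hg\in C$.
    \item If $ga^q\in C$ and $ga^r$ is a factor of a codeword, then $r\leq q$.
\end{enumerate}
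\end{lemma}
\begin{proof}
If $i<j$ and $f(j)<f(i)$, then the codeword $\xi[i,f(i)]$ belongs to $A^*CA^+$, which is excluded.
This proves (1).
A factor of a codeword has no proper prefix in $C$, and both (2) and (3) follow from this.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pairs of parsings}\label{sec:chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $C$ is a semaphore code.
We first encode two interlacing parsings by the words lying between their successive cuts.
We then show that a neutral initial part of such a pair can be replaced by a run of $a$'s.
This leads to a bound on the time needed to increase the distance between two parsings.

\subsection{Chains}

\begin{definition}
A \emph{chain} is a sequence of words $(g_0,g_1,\ldots,g_n)$ such that $g_ig_{i+1}\in C$ for all $0\leq i<n$.
\end{definition}

Thus $g_0g_1,\,g_2g_3,\ldots$ are the codewords of one parsing, and $g_1g_2,\,g_3g_4,\ldots$ are those of another.
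Neutrality has the following meaning for chains.

\begin{lemma}\label{lem:chain}
Let $0<p<m$, and let $u$ be a $p$-neutral word.
Let $(g_0,\ldots,g_n)$ be a chain with $n\geq 2$ such that
\[
    g_0=a^p,\qquad g_1\cdots g_{n-1}\in a^*ua^*,\qquad g_n=a^r.
\]
Then $r=p$ if $n$ is even, and $r=m-p$ if $n$ is odd.
\end{lemma}
\begin{proof}
Lemma \ref{lem:semaphore} (3) gives $r\leq m$.
We may therefore continue the chain indefinitely by $g_{n+1}=a^{m-r}$, $g_{n+2}=a^r$, and so on.
The infinite word $g_0g_1g_2\cdots$ is the part of $\ol{u}$ to the right of some position $t\leq -p$.
The parsing map $f$ of $\ol{u}$ satisfies
\[
    f^j(t)=t+|g_0\cdots g_{2j-1}|\qquad\text{and}\qquad f^j(t+p)=t+|g_0\cdots g_{2j}|.
\]
Hence $|g_{2j}|=\Phi_u(t+p)-\Phi_u(t)=p$ for large $j$, which is the assertion.
\end{proof}

\subsection{Replacing the beginning of a chain}

The next proposition compares two parsings that read the same letters after different beginnings.
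If one of them reached a cut before the other, we could continue with $a$'s from that cut and contradict neutrality.

\begin{proposition}\label{prop:replace}
Let $0<p<m$, and let $(a^p,h,g)$ be a chain with $h\in a^*u_1$ for some word $u_1$.
If all factors of $u_1g$ are $p$-neutral, then $a^{m-p}g\in C$.
\end{proposition}
\begin{proof}
Put $q=m-p$.
By Lemma \ref{lem:neutral} (1), the factors of $u_1g$ are also $q$-neutral.
By Lemma \ref{lem:semaphore} (2), we have $ga^j\in C$ for some $j\geq 0$.
Lemma \ref{lem:chain}, applied to the chain $(a^p,h,g,a^j)$ and the word $u_1g$, shows that $j=q$.
Hence
\begin{align}\label{eq:gaq}
    ga^q\in C.
\end{align}
Let $g'$ be the prefix of $ga^\omega$ such that $a^qg'\in C$.
We must prove that $g'=g$.

Suppose first that $g'=ga^r$ with $r\geq 1$.
Then $r\leq q$ by \eqref{eq:gaq} and Lemma \ref{lem:semaphore} (3), so that
\[
    (a^q,\ ga^r,\ a^{q-r})
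\]
is a chain.
Since $g$ is $q$-neutral, Lemma \ref{lem:chain} gives $q-r=q$, which is absurd.

Suppose next that $g'$ is a proper prefix of $g$.
Choose $j'\geq 0$ with $g'a^{j'}\in C$.
Since $g'$ is $q$-neutral, Lemma \ref{lem:chain} applied to $(a^q,g',a^{j'})$ yields $g'a^q\in C$.
Now $hg'$ is a proper prefix of the codeword $hg$.
Hence $hg'a^r\in C$ for some $r\geq 1$, and $r\leq q$ by Lemma \ref{lem:semaphore} (3).
It follows that
\[
    (a^p,\ h,\ g'a^r,\ a^{q-r})
\]
is a chain.
Since $u_1g'$ is $p$-neutral, Lemma \ref{lem:chain} gives $q-r=m-p=q$, which is again absurd.
\end{proof}

\subsection{Main result}

We can now increase the distance between two parsings at the cost of two codewords.

\begin{theorem}\label{thm:step}
Let $C$ be a synchronizing semaphore code, and let $0<d<m$.
Then there are an integer $d'$ with $d<d'\leq m$ and words $v,v'\in C^2$ such that
\[
    va^{d'}=a^dv'\qquad\text{and}\qquad |v|\leq\min\{k+m,\ 2k-1\}.
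\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:neutral} (3), some word is not $d$-neutral.
Let $u$ be a shortest such word, and let $f$ be the parsing map of $\ol{u}$.
By Lemma \ref{lem:neutral} (2), there is a position $t\leq -2m$ with
\[
    d':=\Phi_u(t+d)-\Phi_u(t)>d.
\]
For $j\geq 0$, set $z_{2j}=f^j(t)$ and $z_{2j+1}=f^j(t+d)$.
As $t<t+d<f(t)$ and $f$ is non-decreasing, we have $z_0\leq z_1\leq z_2\leq\cdots$.
The words $g_j=\ol{u}[z_j,z_{j+1}]$ satisfy $g_jg_{j+1}\in C$ for all $j$.
For large $j$, we have $g_{2j}g_{2j+1}=a^m$ and $|g_{2j}|=d'$, whence $d'\leq m$.

Put $(d_j,d'_j)=(d,d')$ for even $j$ and $(d_j,d'_j)=(m-d,m-d')$ for odd $j$.
Since $a^m$ is the only power of $a$ in $C$,
\begin{align}\label{eq:outside}
    g_j=a^{d_j}\ \text{ if } z_{j+1}\leq 0,\qquad\quad g_j=a^{d'_j}\ \text{ if } z_j\geq |u|.
\end{align}
Let $i$ be the least index with $z_i>0$.
We have $i\geq 5$ because $t\leq -2m$.

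We claim that $z_{i+1}\geq |u|$.
Otherwise $u=u_1g_iu_2$, where $u_1=\ol{u}[0,z_i]$ and $u_2=\ol{u}[z_{i+1},|u|]$ are both non-empty.
We have $g_{i-2}=a^{d_i}$ and $g_{i-1}\in a^*u_1$.
Every word shorter than $u$ is both $d$-neutral and $(m-d)$-neutral.
So Proposition \ref{prop:replace} applies to the chain $(g_{i-2},g_{i-1},g_i)$ and shows that $a^{d_{i-1}}g_i\in C$.
Choose $n>i+1$ such that $n\equiv i-1\pmod 2$ and $z_n\geq |u|$.
Then
\[
    (a^{d_{i-1}},\ g_i,\ g_{i+1},\ \ldots,\ g_n)
\]
is a chain with $g_i\cdots g_{n-1}\in g_iu_2a^*$ and $g_n=a^{d'_n}$.
The word $g_iu_2$ is shorter than $u$, so Lemma \ref{lem:chain} gives $d'_n=d_{i-1}=d_n$.
This contradicts $d'>d$, and the claim is proved.

Let $c=g_{i-1}g_i\in C$.
By the claim and \eqref{eq:outside}, the words $g_j$ with $j\leq i-2$ or $j\geq i+1$ are the powers of $a$ listed there.
If $i$ is odd, then $g_{i-3}=a^d$ and $g_{i+1}=a^{d'}$, and we take
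\[
    v=(g_{i-3}g_{i-2})(g_{i-1}g_i)=a^mc,\qquad v'=(g_{i-2}g_{i-1})(g_ig_{i+1}).
\]
If $i$ is even, then $g_{i-2}=a^d$ and $g_{i+2}=a^{d'}$, and we take
\[
    v=(g_{i-2}g_{i-1})(g_ig_{i+1}),\qquad v'=(g_{i-1}g_i)(g_{i+1}g_{i+2})=ca^m.
\]
In both cases $va^{d'}=a^dv'$, so that $|v|<|v'|\leq 2k$.
Moreover, one of $v$ and $v'$ has length $|c|+m\leq k+m$.
The bound on $|v|$ follows.
\end{proof}

\begin{corollary}\label{cor:steps}
Let $C$ be a synchronizing semaphore code, and let $1\leq d\leq e\leq m$.
Then there are integers $n\geq 0$ and $e'$ with $e\leq e'\leq m$, and words $v,v'\in C^n$, such that
\[
    va^{e'}=a^dv'\qquad\text{and}\qquad |v|\leq (e-d)\min\{k+m,\ 2k-1\}.
\]
\end{corollary}
\begin{proof}
The relations $v_1a^{d'}=a^dv_1'$ and $v_2a^{d''}=a^{d'}v_2'$ imply $v_1v_2a^{d''}=a^dv_1'v_2'$.
Apply Theorem \ref{thm:step} until the exponent is at least $e$.
This takes at most $e-d$ steps.
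\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reset words for semaphore codes}\label{sec:semaphore}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the assumption that $C$ is a semaphore code.
After giving a criterion for a word to be a reset word, we prove \eqref{eq:conjecture} for $C$ and verify that the bound cannot be lowered.

\subsection{A criterion and two boundary relations}

All parsings lie between two extreme ones, so it is enough to follow these two; compare \cite{Chadha}.

\begin{lemma}\label{lem:sandwich}
Suppose that $w=bw'$ with $b\in A$, $w\in C^{n+1}$ and $w'\in C^n$.
Then $w$ is a reset word.
\end{lemma}
\begin{proof}
Let $v\in A^*$.
Take a two-sided infinite word $\xi$ with $\xi[-|v|,0]=v$ and $\xi[0,|w|]=w$, and let $f$ be its parsing map.
Let $j$ be the first positive cut of the parsing from $-|v|$.
Then $j=f(i)$ for some $i\leq 0$, and so $1\leq j\leq f(0)$.
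Applying $f^n$, we obtain
\[
    |w|=f^n(1)\leq f^n(j)\leq f^{n+1}(0)=|w|.
\]
Thus $|w|$ is a cut of this parsing, that is, $vw\in C^*$.
\end{proof}

When $m=k$, the first and the last step of our construction can be shortened by means of the following relations.

\begin{lemma}\label{lem:ends}
Suppose that $C$ is synchronizing and $m=k$.
\begin{enumerate}
    \item There are $c,c'\in C$, $b\in A$ and $2\leq j\leq k$ with $ca^j=bc'$ and $|c|\leq k-1$.
    \item There is a codeword $c''$ such that $ac''\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic} (2), there is a codeword $c_0$ with $|c_0|<k$.
Let $f$ be the parsing map of $\ol{c_0}$, and put $\lambda(t)=f(t)-t$.
Then $\lambda(0)<k$, while $\lambda(t)=k$ for $t\leq -k$ and for $t\geq |c_0|$.

Choose $t\geq 0$ with $\lambda(t)<\lambda(t+1)$.
Let $c$ and $c'$ be the codewords starting at $t$ and $t+1$, and let $b$ be the first letter of $c$.
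Then $|c|\leq k-1$ and $j:=f(t+1)-f(t)\geq 2$.
Since $f(t)\geq f(0)=|c_0|$, we have $ca^j=bc'$.
Also $f(t+1)\leq f(f(t))=f(t)+k$, so $j\leq k$.
This proves (1).

For (2), choose $t<0$ with $\lambda(t)>\lambda(t+1)$.
Then $f(t)\geq f(t+1)$, and equality holds because $f$ is non-decreasing.
The codeword $c''$ starting at $t+1$ has the required property.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:semaphore}
Let $C$ be a synchronizing finite semaphore code of height $k\geq 2$.
\begin{enumerate}
    \item If $a^m\in C$ for a letter $a$, then $s(C)\leq m+(m-1)(k+m)$.
    \item We have $s(C)\leq 2(k-1)^2-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{cor:steps} with $d=1$ and $e=m$ gives $v,v'\in C^n$ such that $va^m=av'$ and $|v|\leq (m-1)(k+m)$.
By Lemma \ref{lem:sandwich}, the word $va^m$ is a reset word.
This proves (1).

For (2), choose the letter $a$ so that $m$ is as small as possible.
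If $m\leq k-1$, then (1) gives
\[
    s(C)\leq (k-1)+(k-2)(2k-1)=2(k-1)^2-1.
\]
Assume that $m=k$.
Then $k\geq 3$, since a synchronizing code of height $2$ contains a letter.
Take $c,c',c'',b$ and $j$ as in Lemma \ref{lem:ends}.
There are $v,v'\in C^n$ and $e'\in\{k-1,k\}$ such that
\[
    va^{e'}=a^jv'\qquad\text{and}\qquad |v|\leq (k-3)(2k-1).
\]
Indeed, for $j=k$ we take $v$ and $v'$ empty, and for $j\leq k-1$ we use Corollary \ref{cor:steps} with $d=j$ and $e=k-1$.
It follows that $cva^{e'}=bc'v'$.
Now set
\[
    w=\begin{cases}
        c\,v\,a^k=b\,c'\,v' & \text{if } e'=k,\\
        c\,v\,a^k\,c''=b\,c'\,v'\,(ac'') & \text{if } e'=k-1.
    \end{cases}
\]
In either case $w$ satisfies the hypothesis of Lemma \ref{lem:sandwich}.
Since $|c|\leq k-1$ and $|c''|\leq k-1$, we conclude that
\[
    s(C)\leq |w|\leq (k-1)+(k-3)(2k-1)+(2k-1)=2(k-1)^2-1.\qedhere
\]
\end{proof}

\begin{example}
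Let $A=\{a,b\}$.
The patterns $aa$, $bb$ and $aba$ define the semaphore code
\[
    C=\{aa,\ bb,\ aba,\ abb,\ baa,\ baba,\ babb\},
\]
which has three codeword lengths and $m=2$.
The relation $(aa)(bb)\,a^2=a\,(abb)(aa)$ is an instance of Theorem \ref{thm:step} with $d=1$ and $d'=2$.
Hence $aabbaa$ is a reset word.
\end{example}

\subsection{Sharpness}

It is known that the value $2(k-1)^2-1$ is attained; see \cite{Biskup-Plandowski,Chadha}.
We include a short verification, on a code that belongs to both of our classes.

\begin{proposition}\label{prop:sharp}
For $k\geq 2$, the code
\[
    C=\{a^{k-1}\}\cup\bigl(A^k\setminus a^{k-1}A\bigr)
\]
is synchronizing, and $s(C)=2(k-1)^2-1$.
\end{proposition}
\begin{proof}
Here $m=k-1$, and $C$ is a semaphore code.
Let $b\neq a$ be a letter.
For $0<d<m$, we have
\[
    (a^m)(b^k)\,a^{d+1}=a^d\,(a^{m-d}b^{d+1})(b^{m-d}a^{d+1}),
\]
and the four words in parentheses are codewords.
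By Lemma \ref{lem:sandwich}, the word $(a^mb^k)^{m-1}a^m$ is a reset word.
Its length is $2m^2-1$.

Conversely, let $w$ be a reset word.
Let $\xi$ be a two-sided infinite word with $\xi[0,|w|]=w$ that consists of $b$'s to the left of $0$, and let $f$ be its parsing map.
For $0\leq t\leq k-1$, we have $f(t-k)=t$.
Hence, for every $t$ with $0\leq t\leq f(0)$, there is an integer $\nu(t)\geq 0$ with $f^{\nu(t)}(t)=|w|$.
The function $\nu$ is non-increasing, and $\nu(0)=\nu(f(0))+1$.
So there is a position $t\geq 0$ with $\nu(t)=n+1$ and $\nu(t+1)=n$ for some $n$.

Let $x_j$ and $y_j$ be the codewords starting at $f^j(t)$ and $f^j(t+1)$, respectively, and put $D_j=f^j(t+1)-f^j(t)$.
Then
\[
    D_0=1,\qquad D_n=|x_n|,\qquad D_{j+1}-D_j=|y_j|-|x_j|\leq 1.
\]
Suppose that $D_{j+1}>D_j$.
Then $x_j=a^m$ and $|y_j|=k$.
The two parsings interlace, so $y_j$ is a factor of $x_jx_{j+1}$.
As $a^k\notin C$, we get $x_{j+1}\neq a^m$, and thus $|x_{j+1}|=k$.
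The pairs $(x_j,x_{j+1})$ belonging to different increases are therefore disjoint, and each has total length $2m+1$.

If $|x_n|=k$, there are at least $m$ increases, and $|w|\geq m(2m+1)$.
If $|x_n|=m$, there are at least $m-1$ increases, and $x_n$ belongs to none of the corresponding pairs.
In that case $|w|\geq (m-1)(2m+1)+m=2m^2-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reset words for codes with two lengths}\label{sec:two}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now drop the semaphore condition and assume that the codewords have exactly two lengths $\ell<k$, which are coprime.
By Lemma \ref{lem:basic} (2), coprimality is necessary for synchronization.

One of the two lengths is $m$.
We denote the other by $n$ and put $\delta=n-m$, an integer coprime to $m$ that may be negative.
Codewords of length $n$ are called \emph{special}.
For $w\in C^*$, let $\sigma(w)$ be the number of special codewords in its factorization, so that
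\begin{align}\label{eq:congruence}
    |w|\equiv\sigma(w)\,\delta\pmod m.
\end{align}

\subsection{Counting special codewords}

Parsing maps need no longer be monotone.
The following lemma takes the place of Lemma \ref{lem:sandwich}.
Let $\rho$ be the integer with $0\leq\rho<m$ and $\rho\equiv\delta\pmod m$.

\begin{lemma}\label{lem:sandwich2}
Suppose that $a^\rho w=w'a^p$ with $w,w'\in C^*$ and $0\leq p<m$.
Put $G=\sigma(w)-\sigma(w')$.
\begin{enumerate}
    \item We have $p\equiv (G+1)\delta\pmod m$ and $G\leq m-1$.
    \item If $G=m-1$, then $a^{k-1}w$ is a reset word.
\end{enumerate}
\end{lemma}
\begin{proof}
The congruence follows from \eqref{eq:congruence}.
Let $f$ be the parsing map of $\ol{w}$.
For $1\leq j\leq m$, put $t_j=(j-1)\delta-Nm$, where $N$ is so large that all $t_j$ are at most $-m$.
The $t_j$ represent all residue classes modulo $m$.
Let $h_j(r)$ be the sum of $j$ and the number of special words among the first $r$ codewords of the parsing from $t_j$.
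Then
\begin{align}\label{eq:position}
    f^r(t_j)=(h_j(r)-1)\delta+(r-N)m.
\end{align}
Each $h_j$ increases by $0$ or $1$ at each step.
If $h_j(r)=h_{j+1}(r)$, then the two parsings are at the same position by \eqref{eq:position}, and they agree from then on.
By induction on $r$, we obtain
\begin{align}\label{eq:order}
    h_1(r)\leq h_2(r)\leq\cdots\leq h_m(r)\qquad\text{for all } r\geq 0.
\end{align}

We have $t_1\equiv 0$ and $t_m\equiv-\rho\pmod m$.
Apart from copies of $a^m$ before and after, the parsing from $t_1$ thus reads $w$, and the parsing from $t_m$ reads $w'$.
For large $r$, the inequality $h_1(r)\leq h_m(r)$ becomes $1+\sigma(w)\leq m+\sigma(w')$.
This proves (1).

Suppose that $G=m-1$.
Then $p=0$, so $f^r(t_1)=|w|=f^{r'}(t_m)$ for some $r$ and $r'$, and
\[
    h_1(r)=1+\sigma(w)=m+\sigma(w')=h_m(r').
\]
By \eqref{eq:position}, we have $r=r'$.
Now \eqref{eq:order} and \eqref{eq:position} give $f^r(t_j)=|w|$ for all $j$.
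Every parsing from a non-positive position meets the parsing from some $t_j$ at a non-positive cut.
Hence $a^iw\in C^*$ for all $i\geq 0$, and (2) follows from Lemma \ref{lem:basic} (1).
\end{proof}

It remains to increase $G$ cheaply.
We use one copy of a shortest pattern that produces a special codeword.
When one copy affects both parsings in the same way, we use two copies placed close together.

\begin{proposition}\label{prop:round}
Let $0<p<m$.
There are $v,v'\in C^*$ and $0\leq p'<m$ with $a^pv=v'a^{p'}$ for which one of the following holds.
\begin{enumerate}
    \item[(i)] $v=ca^m$ for a special codeword $c$, and $\sigma(v')=0$.
    \item[(ii)] $v=c_1c_2$ for special codewords $c_1$ and $c_2$, and $\sigma(v')=1$.
    \item[(iii)] $v=c_1c_2a^m$ for special codewords $c_1$ and $c_2$, and $\sigma(v')=0$.
\end{enumerate}
If $m=k$ and $p$ is coprime to $m$, then {\rm (i)} can be achieved.
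\end{proposition}
\begin{proof}
Let $P$ be a shortest word such that $a^*Pa^*$ contains a special codeword.
No special codeword is a power of $a$, so $P$ is non-empty.
Let $E$ be the non-empty set of integers $i$ with $0\leq i\leq n-|P|$ for which
\[
    c(i):=a^iPa^{n-i-|P|}
\]
is a codeword.
We claim that
\begin{align}\label{eq:early}
    i+|P|\leq\ell\qquad\text{for all } i\in E.
\end{align}
This is clear if $n=\ell$.
If $n=k$, a word of length $k$ is a codeword exactly when its prefix of length $\ell$ is not.
Replacing all letters of $c(i)$ after the first $\ell$ by $a$ then gives another special codeword, and \eqref{eq:early} follows from the minimality of $P$.
In particular $E\subseteq\{0,\ldots,m-1\}$, and we also regard $E$ as a subset of $\Z/m\Z$.

Again by minimality, a special codeword occurring in $\ol{P}$ must cover the whole of $\ol{P}[0,|P|]$.
Therefore
\begin{align}\label{eq:special}
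    \text{the codeword of $\ol{P}$ starting at $t$ is special}\iff t=-i\text{ for some } i\in E.
\end{align}

\emph{Case 1: there is an $i\in E$ whose translate $i+p$ is not in $E$ modulo $m$.}
Let $v=c(i)a^m$.
The word $a^pva^\omega$ is the part of $\ol{P}$ to the right of $-(i+p)$.
By \eqref{eq:special}, the parsing from this position reads only words of length $m$.
Its last cut in $a^pv$ is followed by fewer than $m$ letters of $v$, all equal to $a$.
This gives (i).

\emph{Case 2: $E+p=E$ modulo $m$.}
Then $E$ is invariant under translation by $\gamma=\gcd(p,m)$, and $\gamma\leq\min\{p,m-p\}$.
Let $i$ be the least element of $E$.
Then $i<\gamma$, and $i'=i+m-\gamma$ belongs to $E$.
Applying \eqref{eq:early} to $i'$, we get
\begin{align}\label{eq:small}
    i+|P|\leq\gamma-(m-\ell)\leq\gamma.
\end{align}
If $m=k$ and $\gamma=1$, the first inequality is impossible.
This proves the last assertion of the proposition.

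Put $c_1=c(i')$ and $c_2=c(i)$.
In $\ol{c_1c_2}$, the two copies of $P$ occupy the intervals
\[
    [i',\ i'+|P|]\qquad\text{and}\qquad [n+i,\ n+i+|P|].
\]
Let $q=m-p$, so that $\gamma\leq q\leq i'<\ell\leq n$.
The parsing from $-p$ first reads $a^m$ and arrives at $q$.
Let $x$ be the codeword starting at $q$.

Suppose that $x$ is special.
It ends at $q+n$, and \eqref{eq:small} gives $n+i+|P|\leq q+n\leq 2n$.
Hence $a^pc_1c_2\in a^m\,x\,a^*$, and we obtain (ii).

Suppose that $x$ is not special.
It ends at $q+m\geq\ell\geq i'+|P|$, so it covers the first copy of $P$.
The integer $i'-q$ lies in $\{0,\ldots,m-1\}$ and is congruent to $i$ modulo $\gamma$, so it belongs to $E$.
If $x$ contained no letter of the second copy, it would be the codeword of $\ol{P}$ starting at $-(i'-q)$, which is special by \eqref{eq:special}.
Thus $q+m>n+i$.
All later codewords of this parsing occur in $\ol{P}$ at positive positions, so none of them is special.
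Taking $v=c_1c_2a^m$, we obtain (iii).
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:two}
Let $C$ be a finite maximal prefix code whose words have two coprime lengths $\ell<k$, and let $a$ be any letter.
Then $C$ is synchronizing, and
\[
    s(C)\leq\begin{cases}
        (k-1)+2k(\ell-1) & \text{if } a^\ell\in C,\\
        (k-1)(k+\ell)-1 & \text{if } a^k\in C.
    \end{cases}
\]
Moreover, $s(C)\leq 2(k-1)^2-1$.
\end{theorem}
\begin{proof}
We construct a relation $a^\rho w=w'a^p$ as in Lemma \ref{lem:sandwich2}, starting with $w$ and $w'$ empty, $p=\rho$ and $G=0$.
As long as $G\leq m-2$, we have $p\equiv(G+1)\delta\not\equiv 0\pmod m$.
We then apply Proposition \ref{prop:round}, choosing type (i) whenever possible, and replace $(w,w',p)$ by $(wv,w'v',p')$.
A step of type (i) or (ii) increases $G$ by $1$, and a step of type (iii) increases it by $2$.
Since $G$ never exceeds $m-1$, the construction stops with $G=m-1$.
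The word $a^{k-1}w$ is then a reset word.

Suppose that $m=\ell$.
The three types of steps add $k+\ell$, $2k$ and $2k+\ell$ letters to $w$, respectively.
This is at most $2k$ letters for each unit of increase of $G$.
Hence $|w|\leq 2k(\ell-1)$, which gives the first bound.

Suppose that $m=k$.
The three types of steps now add $k+\ell$, $2\ell$ and $2(k+\ell)-k$ letters, which is at most $k+\ell$ for each unit of increase.
We show that $k$ letters can be saved in the last step.
This is already the case if that step has type (iii).
Otherwise it starts from $G=m-2$, so that $p=k-\ell$.
This is coprime to $m$, and the step has type (i), say $v=ca^m$.
The word $a^pc$ has length $k$, and it is a non-special codeword because $\sigma(v')=0$.
We may therefore replace $(v,v',p')$ by $(c,a^pc,0)$.
In both cases
\[
    s(C)\leq (k-1)+(k-1)(k+\ell)-k=(k-1)(k+\ell)-1.
\]

If $\ell\leq k-2$, the first bound is at most $2k^2-5k-1$ and the second is at most $2(k-1)^2-1$.
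If $\ell=k-1$, then $C$ is a semaphore code, and Theorem \ref{thm:semaphore} applies.
The last assertion follows.
\end{proof}

Theorems \ref{thm:semaphore} and \ref{thm:two}, together with Proposition \ref{prop:sharp}, determine the worst case in both classes.

\begin{corollary}
Let $k\geq 2$ and $|A|\geq 2$.
The maximum of $s(C)$ over the synchronizing semaphore codes of height $k$ over $A$ is $2(k-1)^2-1$.
The maximum over the synchronizing maximal prefix codes of height $k$ with two codeword lengths is the same.
\end{corollary}

\begin{remark}
Both proofs rely on an order on parsings that is preserved when a codeword is read, namely Lemma \ref{lem:semaphore} (1) and the inequalities \eqref{eq:order}.
We do not have such an order for a general code that has three or more lengths and is not a semaphore code.
For these codes \eqref{eq:conjecture} remains open in general.
\end{remark}

\end{document}
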